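\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\PP{\mathcal{P}}
\def\MM{\mathcal{M}}
\def\Disc{{\rm Disc}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\rk{{\rm rk}}
\def\vol{{\rm vol}}
\def\eps{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Almost all cubic fields are as far from being monogenic as possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal index $m(K)$ of a cubic field $K$, that is, the least index of a subring $\Z[\alpha]$ in its ring of integers, is $O(|\Disc(K)|^{1/4})$. We show that this is almost always its true order: the ratio $m(K)/|\Disc(K)|^{1/4}$ has a continuous limiting distribution. We prove the analogous law for $S_4$-quartic and for quintic fields. Using also the $abc$ inequality and a theorem of Chan and Koymans, we count asymptotically the cubic fields with $|\Disc(K)|\le X$ and $m(K)\le M$, over the whole range of $M$.
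\end{abstract}

\maketitle

\section{Introduction}

A number field $K$ is {\it monogenic} if its ring of integers $\OO_K$ equals $\Z[\alpha]$ for some $\alpha$. Alp\"oge, Bhargava, and Shnidman~\cite{ABS} showed that about $76\%$ of cubic fields have no local obstruction to being monogenic, and that a positive proportion of these still fail to be monogenic. In this paper we determine by how much a typical cubic field fails.

\begin{definition}{\em
The {\it minimal index} $m(R)$ of an order $R$ in a number field is the least finite value of $[R:\Z[\alpha]]$ for $\alpha\in R$. We write $m(K)=m(\OO_K)$.}
\end{definition}

\noindent
Thus $K$ is monogenic exactly when $m(K)=1$. If $K$ has degree $n$ and no proper subfield other than $\Q$, then Minkowski's theorem, applied to the lattice $\OO_K/\Z$, gives
\begin{equation}\label{mink}
m(K)\ll_n |\Disc(K)|^{(n-2)/4}.
\end{equation}
Our main theorem says that a cubic field almost never does substantially better.

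\begin{theorem}\label{main}
Order the totally real $($resp.\ complex$)$ cubic fields by absolute discriminant. There is a continuous distribution function $\Phi_+$ $($resp.\ $\Phi_-)$, vanishing at $0$, such that for each $\lambda\ge0$ the proportion of these fields with
$$m(K)\le\lambda\,|\Disc(K)|^{1/4}$$
is $\Phi_\pm(\lambda)$. In particular, if $\psi(t)\to0$ as $t\to\infty$, however slowly, then $100\%$ of cubic fields satisfy $m(K)>\psi(|\Disc(K)|)\,|\Disc(K)|^{1/4}$.
\end{theorem}

\noindent
The last assertion then also holds for $100\%$ of the cubic fields with no local obstruction. So the positive proportion in \cite{ABS} becomes $100\%$, and the inequality $m(K)>1$ becomes one of the best possible order. The function $\Phi_\pm$ describes the minimum of a binary cubic form of discriminant $\pm1$ on a random unimodular lattice.

We can also count the exceptional fields. Let $N^\pm(X,M)$ be the number of isomorphism classes of cubic fields with $0<\pm\Disc(K)\le X$ and $m(K)\le M$. With $B$ the beta function, put
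$$c_+=\frac{B(\frac12,\frac16)}{5\cdot432^{1/6}\,\zeta(2)}\approx0.322,\qquad c_-=\sqrt3\,c_+\approx0.558 .$$

\begin{theorem}\label{count}
Let $M\ge1$ and $X$ vary in any way such that $M/X^{1/4}\to0$. Then
$$N^\pm(X,M)\sim c_\pm X^{5/6}\sum_{m\le M}m^{-1/3}\prod_{p^2\mid m}\Bigl(1-\frac1p\Bigr).$$
\end{theorem}

\noindent
If instead $M/X^{1/4}\to\lambda>0$, then by Theorem~\ref{main} the fields counted make up a proportion $\int_0^1\Phi_\pm(\lambda t^{-1/4})\,dt>0$ of the total. The two theorems therefore cover every $M$.

For $M<X^{1/4-\eta}$, where $\eta>0$ is a small absolute constant, our proof of Theorem~\ref{count} uses the $abc$ inequality over $\Z$. Proofs of that inequality, formalized in Lean, appeared in December 2026; we rely on the account in \cite[\S1.3]{Chud}. Nothing else in this paper depends on it.

The method of Theorem~\ref{main} is not special to degree $3$. By an {\it $S_n$-field} we mean a field of degree $n$ whose Galois closure has group $S_n$.

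\begin{theorem}\label{higher}
Let $n\in\{3,4,5\}$, and order the $S_n$-fields of a given signature by absolute discriminant. Then $m(K)/|\Disc(K)|^{(n-2)/4}$ has a continuous limiting distribution function~$\Phi$, and $0<\Phi(\lambda)\ll\lambda^{2/n}$ for all $\lambda>0$.
\end{theorem}

In any degree, we can treat the rings $R_f$ attached to integral binary forms $f$ (see \cite{Nak}).

\begin{theorem}\label{binary}
Let $n\ge3$ and $\eps>0$. There is $\lambda>0$ such that, for all large $H$, all but $\eps H^{n+1}$ of the integral binary $n$-ic forms $f$ with coefficients in $[-H,H]$ are irreducible and satisfy $m(R_f)\ge\lambda\,|\Disc(f)|^{(n-2)/4}$.
\end{theorem}

\noindent
A positive proportion of the $R_f$ are rings of integers of $S_n$-fields~\cite{BSW2}. Hence \eqref{mink} is sharp in every degree, up to the constant.

Hall~\cite{Hall} showed that $m(K)$ is unbounded on cubic fields, and Thunder and Wolfskill~\cite{TW} studied how large it can be in terms of the discriminant. The theorem of \cite{ABS} followed a result of Akhtari and Bhargava~\cite{AB} on cubic orders, and was extended to quartic fields in \cite{ABS4}. Bhargava, Shankar, and Wang~\cite{BSW1} constructed $\gg X^{1/2+1/n}$ monogenic $S_n$-fields of absolute discriminant at most $X$, and conjectured that this exponent is optimal.

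The closest recent work is that of Chan and Koymans~\cite{CK} on elliptic curves of bounded discriminant. Together with $abc$, it shows that $0<|x^3-y^2|\le X$ has $O(X^{5/6})$ integer solutions. This gives $N^\pm(X,M)\ll(XM^2)^{5/6}$, and so $m(K)>|\Disc(K)|^{1/10-\eps}$ for almost all cubic fields. For fixed $M$, Theorem~\ref{count} follows from their work by a routine sieve, and we claim no novelty in that case. The new points are the exponent $1/4$, the limit laws, and the uniformity in~$M$.

\subsection*{Methods}
After rescaling, the lattices $\OO_K/\Z$ equidistribute, as in Bhargava and Harron~\cite{BH}. This controls the indices of the short elements of $\OO_K$. But the region where the index is small is unbounded, and equidistribution says nothing about lattice points far out in it. We must show that few fields have a {\it long} element of small index.

We parametrize rings by integer vectors $x$ of size $H$. A long element of small index gives an integer vector $v$ at which $n-1$ independent linear forms, depending algebraically on $x$, have unusually small product. This condition is far too sensitive to $x$ for its solutions to be counted by volume.

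When $|v|$ is at most a power of $H$, we replace $v$ by the vector of its products with all monomials in $x$ of a large degree $d$. By Taylor expansion, the new vector satisfies a system of inequalities that is still unusually strong, and that persists on a real neighborhood of $x$. The non-divergence theorem of Kleinbock and Margulis~\cite{KM} then bounds the measure of the union of these neighborhoods. Non-divergence has been used to count rational points near manifolds by Beresnevich and Yang~\cite{BY}, and the passage to monomials comes from the determinant method of Bombieri and Pila~\cite{BP}.

When $|v|$ is larger, we restrict $x$ to a short segment of a line, along which the linear forms satisfy a differential equation with integer coefficients. An auxiliary polynomial and a Wronskian, as in the method of Siegel and Shidlovskii~\cite{Shid}, show that only $O(1)$ points of the segment admit a $v$ with $\log|v|$ in a given dyadic range. By a theorem of Gy\H{o}ry, there are only $O(\log H)$ such ranges.

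\smallskip
We prove the resulting bound on long elements in \S\ref{sec:long}. In \S\ref{sec:law} we deduce Theorems~\ref{main}, \ref{higher}, and~\ref{binary}, and in \S\ref{sec:count} we prove Theorem~\ref{count}.

\section{In a family of rings, long elements rarely have small index}\label{sec:long}

\subsection{Families of rings}
Fix $n\ge3$ and put $r=n-1$. Let $x=(x_1,\dots,x_s)$ with $s\ge3$.

\begin{definition}\label{family}{\em
A {\it family of rings of rank $n$} is a commutative $\Z[x]$-algebra $R$, free with basis $1,\alpha_1,\dots,\alpha_r$, such that:
\begin{enumerate}
\item[(i)] $R$ is graded, with each $x_j$ of degree $1$ and all the $\alpha_i$ of one degree $\kappa\ge1$;
\item[(ii)] $R\otimes\CC(x)$ is a field whose Galois closure over $\CC(x)$ has group $S_n$.
\end{enumerate}}
\end{definition}

The Delone--Faddeev parametrization of cubic rings (see \cite{BST}) is such a family, with $(s,\kappa)=(4,1)$. So are Bhargava's parametrizations of quartic and quintic rings~\cite{HCL}, with $(s,\kappa)=(12,2)$ and $(40,5)$, and the rings $R_f$, with $(s,\kappa)=(n+1,1)$. In each case (i) is visible from the multiplication table. For (ii), these families specialize to $S_n$-fields with different quadratic resolvents. The Galois group over $\CC(x)$ is therefore a normal subgroup of $S_n$ not contained in $A_n$, and so is $S_n$.

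Write $R(x)$ for the specialization at $x$, and $\Disc(x)$ for its discriminant, a form of degree $2r\kappa$. Where $\Disc(x)\ne0$, there are $n$ homomorphisms $\sigma_i\colon R(x)\to\CC$, which are locally holomorphic in $x$. For a column vector $v$, put $\alpha_v=\sum v_i\alpha_i$. Define row vectors $\ell_{ij}(x)$ and a function $\Pi_x$ by
$$\ell_{ij}(x)v=\sigma_i(\alpha_v)-\sigma_j(\alpha_v),\qquad \Pi_x(v)=\prod_{i<j}|\ell_{ij}(x)v|.$$
For integral $x$ and $v$ with $\Pi_x(v)\neq0$, we have
\begin{equation}\label{index}
[R(x):\Z[\alpha_v]]=\Pi_x(v)\,|\Disc(x)|^{-1/2}.
\end{equation}
The functions $\ell_{ij}$ are homogeneous of degree $\kappa$. Their $\CC$-span $S$ has dimension $r$, and evaluation at any $x$ with $\Disc(x)\ne0$ identifies $S$ with the space of row vectors. The Galois group $S_n$ acts on $S$ by its standard representation, which is {\it irreducible}.

The goal of this section is the following theorem.

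\begin{theorem}\label{key}
Fix a family of rings and a compact set $\Omega\subset\R^s$ on which $\Disc$ does not vanish. There is $\delta>0$ such that, for $1\le Y\le H$, the number of $x\in\Z^s\cap H\Omega$ for which some $v\in\Z^r$ satisfies
$$|v|\ge Y\quad\text{and}\quad 0<\Pi_{x/H}(v)\le Y^{1/2}$$
is $O(H^sY^{-\delta})$.
\end{theorem}

Implied constants in this section may depend on the family and on $\Omega$. We may assume that $Y$ is large. Covering $\Omega$ by finitely many balls, we may also assume that it is a small closed ball, that the $\sigma_i$ are holomorphic on a complex neighborhood of it, and, after relabeling, that $x_s\ne0$ on it.

\subsection{From the index to linear inequalities}

\begin{lemma}\label{boxes}
Let $Q$ be large, let $x\in\Omega$, and let $v\in\R^r$ satisfy $Q\le|v|\le Q^2$ and $\Pi_x(v)\le|v|^{1/2}$. Then there are a basis $\ell_1,\dots,\ell_r$ of $S$, chosen among the $\ell_{ij}$, and numbers $c_i\in\frac1{12r}\Z$ with
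\begin{equation}\label{ci}
-3r\le c_1\le\dots\le c_r\le3,\qquad c_1+\dots+c_r\le-\tfrac14,
\end{equation}
such that $|\ell_i(x)v|\le Q^{c_i}$ for all $i$.
\end{lemma}

\begin{proof}
Build a spanning tree on the $n$ points $\sigma_i(\alpha_v)\in\CC$, adding at each step a shortest edge that creates no cycle. Its edges give a basis $\ell_1,\dots,\ell_r$ of $S$. Their lengths satisfy $e_1\le\dots\le e_r\asymp|v|$. The first $k-1$ edges connect at most $k(k-1)/2$ pairs of points, and every other pair is at distance at least $e_k$. Hence
$$\Pi_x(v)\ge e_1e_2^2\cdots e_r^r\ge(e_1\cdots e_{r-1})^{r/2}e_r^r,$$
where the second step is Chebyshev's sum inequality. Thus
$$e_1\cdots e_r\le\Pi_x(v)^{2/r}/e_r\ll|v|^{-1/2}.$$
For large $Q$ we get $e_1\cdots e_r\le Q^{-1/3}$ and $e_r\le Q^3$. Let $c_i\ge-3r$ be the least multiple of $1/(12r)$ with $e_i\le Q^{c_i}$. If $c_1=-3r$, then $\sum c_i\le-3$. Otherwise $\sum c_i\le-\frac13+\frac1{12}$.
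\end{proof}

There are finitely many choices for the $\ell_i$ and $c_i$. We fix one, and put
$$\E(Q)=\bigl\{x\in\Z^s\cap H\Omega:\text{ some nonzero $v\in\Z^r$ has }|\ell_i(x/H)v|\le Q^{c_i}\text{ for all }i\bigr\}.$$
Any such $v$ has $|v|\ll Q^3$. We shall twice use the following consequence of \eqref{ci}:
\begin{equation}\label{mean}
(1-\theta)\,\frac{c_1+\dots+c_r}{r}+3\theta\le-\frac1{8r}\qquad\text{for }0\le\theta\le\frac1{32r}.
\end{equation}

\subsection{Elements of polynomial length}
We need two tools. The first combines Theorem~5.2, Proposition~3.4, and Lemma~3.1 of \cite{KM}.

\begin{theorem}[Kleinbock--Margulis]\label{km}
Let $\mathcal F$ be a finite-dimensional space of real analytic functions near a point of $\R^k$, and fix $N\le N'$. For each sufficiently small ball $\mathcal B$ about that point, there is $\delta>0$ with the following property. Let $h(\xi)$ be a real $N'\times N$ matrix, of rank $N$ for every $\xi$, whose minors all lie in $\mathcal F$. Suppose that
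$$\sup_{\xi\in \mathcal B}\|h(\xi)w\|\ge\gamma>0$$
for all nonzero decomposable $w\in\wedge^m\Z^N$ and all $1\le m\le N$. Then the set of $\xi\in\mathcal B$ for which $h(\xi)\Z^N$ has a nonzero vector of length at most $\eps$ has measure $O(\eps^\delta)$. The implied constant depends only on $\mathcal F,\mathcal B,N,N'$, and $\gamma$.
\end{theorem}

\noindent
(The theorem in \cite{KM} concerns square matrices; apply it to $(h^{\rm t}h)^{1/2}$.) The second tool is a standard submodularity argument, used for a similar purpose in \cite{ABRS}.

\begin{lemma}\label{submod}
Let a group act irreducibly on a finite-dimensional complex vector space $W$. Let $\varrho$ be an invariant function from subspaces of $W$ to $\Z_{\ge0}$, with $\varrho(0)=0$ and
$$\varrho(E+E')+\varrho(E\cap E')\le\varrho(E)+\varrho(E').$$
Then $\varrho(E)\ge\varrho(W)\dim E/\dim W$ for all $E$.
\end{lemma}

\begin{proof}
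Let $\mu$ be the minimum of $\varrho(E)/\dim E$ over $E\ne0$. The function $\varrho-\mu\dim$ is nonnegative and satisfies the displayed inequality, so its zeros are closed under sums. The largest zero is nonzero and invariant, and hence equals $W$.
\end{proof}

\begin{proposition}\label{medium}
For every $C$ there is $\delta>0$ such that $\#\E(Q)\ll_C H^sQ^{-\delta}$ whenever $1\le Q\le H^C$.
\end{proposition}

\begin{proof}
Put $k=s-1$ and $\rho=H^{-s/k}$. For $x\in H\Omega$, let $z(x)=(x_1/x_s,\dots,x_k/x_s)$. By homogeneity, $\ell_i(x/H)=(x_s/H)^\kappa\ell_i(z(x))$, where $\ell_i(z)$ stands for $\ell_i(z,1)$ and $|x_s|\asymp H$. Homogeneity also shows that the Galois group over $\CC(z)$ is still $S_n$.

\smallskip
{\it Step $1$: short vectors.} Let $\PP$ be the space of complex polynomials of degree at most $d$ in $z_1,\dots,z_k$. We fix $d$, depending on $C$, so large that a proportion of at most $1/(32r)$ of the monomials $z^\beta\in\PP$ have $|\beta|>d-3nC$. Regard elements of $\PP^r$ as row vectors, and let $N=\dim\PP^r$. Identify $\Z^N$ with the group of linear functionals on $\PP^r$ that are integral on the monomial basis.

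For $\xi\in\R^k$ near $z(\Omega)$ and $|\beta|\le d$, let $P_{i\beta}^\xi\in\PP^r$ be the Taylor polynomial of degree $d$ at $\xi$ of $(z-\xi)^\beta\ell_i(z)$. Its lowest term is $(z-\xi)^\beta\ell_i(\xi)$, so the $P^\xi_{i\beta}$ form a basis of $\PP^r$. Put
$$b_{i\beta}=H^d\max\bigl(Q^{c_i}\rho^{|\beta|},\,Q^3\rho^{d+1}\bigr),$$
and let $b$ be the geometric mean of these $N$ numbers. The mean of $|\beta|$ is $kd/s$, so the numbers $H^d\rho^{|\beta|}$ have geometric mean $1$. The ratio $b_{i\beta}/(H^d\rho^{|\beta|})$ is at most $Q^3$, and it equals $Q^{c_i}$ when $|\beta|\le d-3nC$. By \eqref{mean},
$$b\le Q^{-1/(8r)}.$$
Define an injective linear map $h(\xi)\colon\R^N\to\CC^N=\R^{2N}$ by
$$h(\xi)\varphi=\Bigl(\frac{b}{b_{i\beta}}\,\varphi(P^\xi_{i\beta})\Bigr)_{i,\beta}.$$

Suppose that $x\in\E(Q)$, with associated vector $v$. Then $\varphi(P)=x_s^d\,P(z(x))v$ defines a nonzero element of $\Z^N$. If $|\xi-z(x)|\le\rho$, then Taylor's theorem gives $\varphi(P^\xi_{i\beta})\ll b_{i\beta}$. Hence
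\begin{equation}\label{short}
\|h(\xi)\varphi\|\ll Q^{-1/(8r)}\qquad\text{whenever }|\xi-z(x)|\le\rho.
\end{equation}

\smallskip
{\it Step $2$: non-divergence.} Call a set $I$ of $m$ indices $(i,\beta)$ {\it admissible} if $\prod_Ib_{i\beta}\le b^m$ for all $H,Q\ge1$. Let $U$ be an $m$-dimensional space of functionals on $\PP^r$. We claim that, for some admissible $I$ and for generic $\xi$, the $P^\xi_{i\beta}$ with $(i,\beta)\in I$ map to a basis of $U^*$.

For a subspace $F\subset\PP^r$, let $\rk\,F$ be the dimension of its image in $U^*$. Let $F_j\subset\PP$ consist of the polynomials vanishing to order at least $j$ at the generic point $\xi$. The group $\GL_s(\CC)$ acts irreducibly on $\PP$, viewed as the space of forms of degree $d$ in $s$ variables, and it acts transitively on projective space. Lemma~\ref{submod}, with $\varrho(E)$ the value of $\rk\,(gE)^r$ for generic $g\in\GL_s(\CC)$, therefore gives
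\begin{equation}\label{rank1}
\rk\,F_j^r\ge m\,\frac{\dim F_j}{\dim\PP}.
\end{equation}
Put $m_j=\rk\,F_j^r-\rk\,F_{j+1}^r$. For a subspace $E\subset S$, with value $E(\xi)$ at $\xi$, put
$$\varrho_j(E)=\rk\bigl(F_{j+1}^r+F_j\otimes E(\xi)\bigr)-\rk\,F_{j+1}^r.$$
This function is submodular. It is invariant under the Galois group $S_n$, because $U$ and the $F_j$ are defined over $\CC(\xi)$. Lemma~\ref{submod} now gives
\begin{equation}\label{rank2}
\varrho_j(\langle\ell_1,\dots,\ell_i\rangle)\ge im_j/r.
\end{equation}

Run through the indices in order of decreasing $|\beta|$, and for each value of $|\beta|$ in order of increasing $i$. Put an index in $I$ if the image of $P^\xi_{i\beta}$ in $U^*$ is independent of those already chosen. Then $I$ has $m_j$ indices with $|\beta|=j$. By \eqref{rank2}, at least $im_j/r$ of them have first entry at most $i$. Since $b_{i\beta}$ is nondecreasing in $i$, these $m_j$ indices contribute at most $b_j^{m_j}$ to $\prod_I b_{i\beta}$, where $b_j=(b_{1\beta}\cdots b_{r\beta})^{1/r}$ for $|\beta|=j$. Since $b_j$ is nonincreasing in $j$, partial summation and \eqref{rank1} give $\prod_jb_j^{m_j}\le b^m$. This proves the claim.

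Now let $\mathcal B$ be a small ball about a point of $z(\Omega)$, and let $w=\varphi_1\wedge\dots\wedge\varphi_m\in\wedge^m\R^N$ be nonzero. By the claim and analyticity,
$$\max_{I\text{ admissible}}\ \sup_{\xi\in\mathcal B}\ \bigl|\det\bigl(\varphi_a(P^\xi_{i\beta})\bigr)_{a\le m,\,(i,\beta)\in I}\bigr|>0.$$
By compactness of the Grassmannian, this quantity is $\gg\|w\|$. The weights $b/b_{i\beta}$ do not decrease an admissible minor, and each complex minor is a sum of $2^m$ real minors times powers of $\sqrt{-1}$. Thus $\sup_{\mathcal B}\|h(\xi)w\|\gg\|w\|$, uniformly in $H$ and $Q$. The minors of $h$ are constant multiples of finitely many fixed analytic functions, so Theorem~\ref{km} applies. We cover $z(\Omega)$ by finitely many such balls and use \eqref{short}. It follows that the union $Z$ of the balls of radius $\rho$ about the points $z(x)$, for $x\in\E(Q)$, has measure $O(Q^{-2\delta})$ for some $\delta>0$.

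\smallskip
{\it Step $3$: from measure to counting.} Let $\nu(\xi)$ be the number of $x\in\Z^s\cap H\Omega$ with $|z(x)-\xi|\le\rho$. We count the pairs $x,x'$ with $|z(x)-z(x')|\le2\rho$. Fix $x_s$ and $x_s'$, with greatest common divisor $g$. For each $j\le k$, the integer $x_jx_s'-x_j'x_s$ is a multiple of $g$ of size $O(\rho H^2)$, and each value arises from $O(g)$ pairs $(x_j,x_j')$. As $k\ge2$, the total number of pairs is
$$\ll\sum_{g\ll H}(H/g)^2\,(g+\rho H^2)^k\ll H^s.$$
Since $\rho^k=H^{-s}$, this gives $\int\nu^2\ll1$. By the Cauchy--Schwarz inequality,
$$H^{-s}\,\#\E(Q)\ll\int_Z\nu\ll Q^{-\delta}.\qedhere$$
\end{proof}

\subsection{Longer elements}

\begin{proposition}\label{large}
For every $C_1$ there are $C,\delta>0$ such that $\#\E(Q)\ll_{C_1} H^{s-\delta}$ whenever $H^C\le Q\le\exp(H^{C_1})$.
\end{proposition}

\begin{proof}
We may assume that $H$ is large.

\smallskip
{\it Step $1$: restriction to a line.} By Bertini's irreducibility theorem, applied to the Galois closure, the family still has Galois group $S_n$ over $\CC(t)$ on a general line $x+ty$. Fix a nonzero $y\in\Z^s$ for which this holds for all $x$ outside a hypersurface. That hypersurface contains $O(H^{s-1})$ points of $\Z^s\cap H\Omega$, which we discard.

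Let $T=H^\delta$, with $\delta<1/4$ to be chosen. There are $O(H^{s-1})$ cosets of $\Z y$ that meet $H\Omega$, and each does so within $O(H/T)$ runs of $T$ consecutive points. It therefore suffices to show that, for each remaining $x\in\Z^s\cap H\Omega$, the set
$$\mathcal T=\{t\in\Z:\ |t|\le T,\ x+ty\in\E(Q)\}$$
has $O(1)$ elements.

Let $L$ be the matrix with rows $\ell_1,\dots,\ell_r$. Galois conjugation multiplies $L$ on the left by constant matrices. So the entries of $L^{-1}\partial_yL$, where $\partial_y$ is the derivative in the direction $y$, are rational functions over $\Q$. They have no poles where $\Disc\ne0$. Hence there is a nonzero integer multiple $\Delta$ of a power of $\Disc$ such that $A=\Delta L^{-1}\partial_yL$ has entries in $\Z[x_1,\dots,x_s]$.

Write $\Delta(t)$ and $A(t)$ for the values at $x+ty$, and $L(t)$ and $\ell_i(t)$ for the values at $(x+ty)/H$. By homogeneity, $\Delta L^{-1}L'=A$. The matrices $L(t)^{\pm1}$ are holomorphic and bounded on a disc $|t|\le c_0H$, with $c_0>0$ fixed.

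For $t_0\in\mathcal T$, with associated vector $v$, put $v(t)=L(t)^{-1}L(t_0)v$. Then $\ell_i(t)v(t)$ is constant, of absolute value at most $Q^{c_i}$, and $v(t)\ll Q^3$. Also $\Delta v'=-Av$. So, for a row vector $P$ of polynomials,
$$\Bigl(\Delta\frac{d}{dt}\Bigr)^m\bigl(P(t)v(t)\bigr)=(\mathcal D^mP)(t)\,v(t),\qquad\text{where }\ \mathcal DP=\Delta P'-PA.$$
Let $\varphi_{t_0,m}(P)$ be the value of this expression at $t_0$. It is an integer when $P\in\Z[t]^r$.

\smallskip
{\it Step $2$: an auxiliary polynomial.} Write $Q=H^q$ and put $d=\lceil192nrq\rceil$. We claim that, for small enough $\delta,\eta>0$, some nonzero $P\in\Z[t]^r$ of degree at most $d$ is killed by all the $\varphi_{t_0,m}$ with $t_0\in\mathcal T$ and $0\le m\le\eta q$.

For $0\le j\le d$, let $P_{ij}$ be the Taylor polynomial of degree $d$ at $0$ of $t^j\ell_i(t)$. These $N=r(d+1)$ vectors form a basis of the row vectors of degree at most $d$. Their determinant with respect to the monomial basis is $\pm\det L(0)^{d+1}$. The coefficient of $t^a$ in $\ell_i(t)$ is $O((c_0H)^{-a})$, and $2T/(c_0H)\le H^{-1/2}$. Hence, uniformly in $d$, for $|t|\le2T$ we have
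$$P_{ij}(t)v(t)\ll(2T)^d\,b'_{ij},\qquad\text{where }\ b'_{ij}=\max\bigl(Q^{c_i},\,Q^3H^{-(d+1-j)/2}\bigr).$$
Here $b'_{ij}\le Q^3$, and $b'_{ij}=Q^{c_i}$ outside a set of at most $6nq$ values of $j$. By \eqref{mean}, the $b'_{ij}$ have geometric mean at most $Q^{-1/(8r)}$.

Apply Cauchy's inequality $m$ times, on discs of radius $1/m$. Since $m\le H^{C_1}$ and $\Delta(t)\ll H^{O(1)}$, we obtain
$$\varphi_{t_0,m}(P_{ij})\ll H^{C_2m}(2T)^d\,b'_{ij},$$
with $C_2$ depending only on $C_1$ and $\Delta$. Choose $\delta$ and $\eta$, independently of $q\ge1$, so that $H^{C_2\eta q}(2T)^d\le Q^{1/(16r)}$. Then any $N$ of our functionals have determinant, on the monomial basis, of absolute value at most
$$\bigl(O(N)\,Q^{-1/(16r)}\bigr)^N<1,$$
because $N\ll\log Q$. This determinant is an integer, so it vanishes. The claim follows.

\smallskip
{\it Step $3$: the Wronskian.} Let $W$ be the determinant of the matrix with rows $P,\mathcal DP,\dots,\mathcal D^{r-1}P$. It is a polynomial of degree at most $rd+O(1)$. Write $P=\sum p_i\ell_i$, with the $p_i$ algebraic over $\CC(t)$. Since $\mathcal D\ell_i=0$, the polynomial $W$ is $\Delta^{r(r-1)/2}\det L$ times the Wronskian of $p_1,\dots,p_r$.

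Suppose that $W=0$. Then the $p_i$ are linearly dependent over $\CC$. So $P$ lies in the span, over the field of algebraic functions, of a proper subspace $E$ of $S$. The smallest such $E$ is stable under the Galois group $S_n$, because $P$ is defined over $\CC(t)$. By irreducibility $E=0$, which contradicts $P\neq0$. Thus $W\ne0$.

Let $t_0\in\mathcal T$. As $\Delta(t_0)\ne0$, the function $P(t)v(t)$ vanishes at $t_0$ to order at least $\eta q$. So each $(\mathcal D^mP)v$ with $m<r$ vanishes there to order at least $\eta q-r$. Since $v(t_0)\ne0$, Cramer's rule shows that $W$ does too. If $q\ge C:=2r/\eta$, we conclude that
$$\#\mathcal T\le\frac{rd+O(1)}{\eta q-r}\ll1.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{key}}
Gy\H{o}ry (see \cite[Ch.~6]{EG}) proved that a monic integer polynomial of degree $n$ and discriminant $D\ne0$ has height at most $\exp(C_n|D|^{C_n})$ after an integer translation of the variable. Let $x$ and $v$ be as in the theorem. The characteristic polynomial of $\alpha_v\in R(x)$ has nonzero discriminant of size $H^{O(1)}$, and the largest difference between its roots is $\asymp H^\kappa|v|$. Hence $|v|\le\exp(H^{C_1})$ for some fixed $C_1$.

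Thus $Q\le|v|\le Q^2$ for one of the $O(\log H)$ numbers $Q=Y^{2^j}\le\exp(H^{C_1})$, $j\ge0$. By Lemma~\ref{boxes}, we have $x\in\E(Q)$ for one of finitely many choices of the $\ell_i$ and $c_i$. Take $C$ from Proposition~\ref{large}. The values $Q\ge H^C$ contribute $O(H^{s-\delta}\log H)$ points $x$. By Proposition~\ref{medium}, the others contribute $O(H^sY^{-\delta})$, after decreasing $\delta$. As $Y\le H$, the theorem follows. \qed

\section{The minimal index is almost always as large as possible}\label{sec:law}

\subsection{The minimal index of a random lattice}\label{sec:random}
Fix an algebra $\mathcal A=\R^{r_1}\times\CC^{r_2}$ of dimension~$n$, and a norm $|\cdot|$ on $\mathcal A/\R$. For $\alpha\in\mathcal A/\R$, let $\Pi(\alpha)=\prod_{i<j}|\sigma_i(\alpha)-\sigma_j(\alpha)|$. This function is homogeneous of degree $nr/2$. Let $\mathcal L$ be the space of lattices in $\mathcal A/\R$ with a basis $\alpha_1,\dots,\alpha_r$ such that $1,\alpha_1,\dots,\alpha_r$ has discriminant $\pm1$. These are the lattices of a fixed covolume, and we give $\mathcal L$ its invariant probability measure. For $\Lambda\in\mathcal L$, put
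$$\mu(\Lambda)=\inf_{0\ne\alpha\in\Lambda}\Pi(\alpha),$$
and let $\Phi(\lambda)$ be the measure of the set where $\mu\le\lambda$.

\begin{lemma}\label{phi}
The infimum $\mu(\Lambda)$ is attained for almost all $\Lambda$. The function $\Phi$ is continuous, and $0<\Phi(\lambda)\ll\lambda^{2/n}$ for $\lambda>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{boxes}, for large $Q$ the part of $\{\Pi\le1\}$ with $Q\le|\alpha|\le Q^2$ is covered by $O(1)$ sets $\{|\ell_i|\le Q^{c_i}\}$. Each has volume $O(Q^{-1/4})$, since we may choose the real or the imaginary part of each $\ell_i$ so as to obtain $r$ independent real forms. Hence $\{\Pi\le\lambda\}$ has finite volume, proportional to $\lambda^{2/n}$.

By Siegel's mean value theorem, the average number of nonzero points of $\Lambda$ in a measurable set is proportional to its volume. So $\Phi(\lambda)\ll\lambda^{2/n}$, and almost every $\Lambda$ has finitely many points in each set $\{\Pi\le\lambda\}$. The infimum is then attained. Since each set $\{\Pi=\lambda\}$ has volume zero, $\Phi$ is continuous. Finally, $\Phi(\lambda)>0$ because the lattices with a very short vector have positive measure.
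\end{proof}

\subsection{Proofs of Theorems~\ref{main} and~\ref{higher}}
Let $n\in\{3,4,5\}$. To an $S_n$-field $K$ with $K\otimes\R\simeq\mathcal A$ we attach the lattice
$$\Lambda_K=|\Disc(K)|^{-1/(2r)}\,(\OO_K/\Z)\in\mathcal L.$$
It is well defined up to the finite group ${\rm Aut}(\mathcal A)$, which preserves $\Pi$ and which we may assume preserves the norm. Every irrational element generates $K$, so \eqref{index} gives
\begin{equation}\label{mK}
m(K)=|\Disc(K)|^{(n-2)/4}\mu(\Lambda_K).
\end{equation}

We recall what is known from the counting of these fields. In the parametrizing family, $\Disc$ has degree $s$. The group $G=\GL_2$, $\GL_3\times\GL_2$, or $\GL_4\times\SL_5$ acts on the parameters. Up to scaling, its first factor changes the basis of $R(x)/\R$, and its second factor does nothing to it. The set $V_{\mathcal A}$ of $x\in\R^s$ with $R(x)\simeq\mathcal A$ is one $G(\R)$-orbit. Our fields correspond bijectively, via $\OO_K\simeq R(x)$, to the $G(\Z)$-orbits on a set $\mathcal U\subset\Z^s\cap V_{\mathcal A}$. If $u>0$ is the product of the local densities of maximal rings, then
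\begin{equation}\label{dens}
\#(\mathcal U\cap H\Omega)\sim u\,\vol(\Omega)H^s
\end{equation}
in two cases. The first is when $\Omega$ is a fundamental domain for $G(\Z)$ on $\{x\in V_{\mathcal A}:|\Disc(x)|\le1\}$; this is the main theorem of \cite{DH,Bh4,Bh5}. The second is when $\Omega\subset V_{\mathcal A}$ is compact and Jordan measurable. This case follows from the same sieve: $100\%$ of integer points give orders in $S_n$-fields, and only $O(X/p^2)$ of their orbits with $|\Disc|\le X$ are nonmaximal at $p$. See also~\cite{BH}.

Put $H=X^{1/s}$. By \eqref{dens}, the points $x/H$ attached to the fields with $|\Disc(K)|\le X$ equidistribute modulo $G(\Z)$, with no escape of mass. On $V_{\mathcal A}$ the measure $dx/|\Disc(x)|$ comes from Haar measure on $G(\R)$. Hence:
\begin{enumerate}
\item[(a)] the lattices $\Lambda_K$ equidistribute in $\mathcal L/{\rm Aut}(\mathcal A)$;
\item[(b)] for each $\eps>0$ there is a compact set $\Omega\subset V_{\mathcal A}$ such that, for large $X$, all but $\eps X$ of these fields have $\OO_K\simeq R(x)$ with $x\in H\Omega$.
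\end{enumerate}

Fix $\lambda>0$. Let $\mathcal L_Y$ be the set of lattices that contain some $\alpha\ne0$ with $|\alpha|\le Y$ and $\Pi(\alpha)\le\lambda$. Its boundary has measure zero, by Siegel's theorem. By (a), the proportion of fields with $\Lambda_K\in\mathcal L_Y$ tends to the measure of $\mathcal L_Y$. By Lemma~\ref{phi}, this measure tends to $\Phi(\lambda)$ as $Y\to\infty$.

Suppose that $\mu(\Lambda_K)\le\lambda$ but $\Lambda_K\notin\mathcal L_Y$, and that $K$ arises from $x\in H\Omega$ as in (b). Then some $v\in\Z^r$ has $|v|\gg_\Omega Y$ and $0<\Pi_{x/H}(v)\ll_\Omega\lambda$. For $Y$ large, Theorem~\ref{key} shows that there are $O_\Omega(XY^{-\delta})$ such fields once $X$ is large. Now let $X\to\infty$, then $Y\to\infty$, and then $\eps\to0$. We find that the proportion of fields with $\mu(\Lambda_K)\le\lambda$ is $\Phi(\lambda)$.

With \eqref{mK} and Lemma~\ref{phi}, this proves Theorem~\ref{higher}. Cyclic cubic fields have density zero, so Theorem~\ref{main} follows as well. \qed

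\subsection{Proof of Theorem~\ref{binary}}
Here $s=n+1$, and the reducible forms number $o(H^s)$. Let $\Omega$ be the part of $[-1,1]^s$ where $|\Disc|\ge\eps'$, with $\eps'$ so small that the rest has volume less than $\eps/4$. By \eqref{index} and homogeneity, if $x\in H\Omega$ has $m(R(x))<\lambda|\Disc(x)|^{(n-2)/4}$, then $0<\Pi_{x/H}(v)\ll\lambda$ for some $v\in\Z^r$. By Theorem~\ref{key}, we may fix $Y$ so that, for all $\lambda\le1$, the vectors with $|v|\ge Y$ account for at most $\eps H^s/4$ points $x$.

There remain finitely many $v\ne0$. For each, $\Pi_x(v)^2$ is the absolute value of a polynomial in $x$, which is nonzero by Definition~\ref{family}(ii). So the set of $x\in\Omega$ with $\Pi_x(v)\ll\lambda$ is Jordan measurable, and its volume tends to $0$ with $\lambda$. For small $\lambda$, these $v$ account for at most $\eps H^s/4$ further points. \qed

\section{The number of cubic fields of bounded minimal index}\label{sec:count}

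Throughout this section, $1\le M\le X^{1/4}$, and we write
$$\lambda=M/X^{1/4},\qquad \MM=X^{5/6}M^{2/3}=X\lambda^{2/3},\qquad T_0=(XM^2)^{1/3}.$$
The main term in Theorem~\ref{count} is $\asymp\MM$. The symbol $o(\cdot)$ refers to the limit $\lambda\to0$, which forces $X\to\infty$.

\subsection{Cubic rings with a marked element}
We use the standard facts about the Delone--Faddeev correspondence collected in \cite{BST}. In the ring $R(f)$ of the form $f=ax^3+bx^2y+cxy^2+dy^3$, the element $\alpha_v$ has index $|f(v)|$. In particular, the minimal index is attained at a primitive~$v$.

If $\alpha$ has characteristic polynomial $t^3+a_1t^2+a_2t+a_3$, put
$$P(\alpha)=a_1^2-3a_2,\qquad U(\alpha)=2a_1^3-9a_1a_2+27a_3.$$
These depend only on $\alpha$ modulo $\Z$, and they determine the field $\Q(\alpha)$. The function $v\mapsto P(\alpha_v)$ is the Hessian covariant $h_f$ of $f$.

Call $f$ {\it normalized} if $1\le a\le M$ and $0\le b<3a$. Consider pairs consisting of a cubic order $R$ and a primitive element $\alpha\in R/\Z$ of index at most $M$. Taking $\alpha$ as the first basis vector gives a bijection between isomorphism classes of such pairs and irreducible normalized forms. Up to the sign of $U$, we then have
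\begin{equation}\label{syz}
P=b^2-3ac,\qquad U=2b^3-9abc+27a^2d,\qquad 4P^3-U^2=27a^2\,\Disc(f).
\end{equation}
If $|\Disc(f)|\le X$, then $P\ge-2T_0$.

\subsection{Elements with $P$ large}
We use the following theorem of Chan and Koymans.

\begin{theorem}[{\cite[Thm.~1.2]{CK}}]\label{ck}
If $B\ge1$ and $Z\ge B^{2/3}$, then the number of $(x,y)\in\Z^2$ with $0<|x^3-y^2|\le1728B$ and $Z\le x<2Z$ is $O_\eps\bigl(Z^\eps(B^{2/3}+B^{1/6}Z^{1/4})\bigr)$.
\end{theorem}

The $abc$ inequality states that coprime positive integers with $a+b=c$ satisfy $c\ll_\eps{\rm rad}(abc)^{1+\eps}$. It implies Hall's bound $x\ll_\eps|x^3-y^2|^{2+\eps}$ for $x^3\ne y^2$; see \cite[\S1]{CK}.

\begin{proposition}\label{tail}
Let $Y\ge4$. The number of cubic fields with $|\Disc(K)|\le X$ that have a primitive $\alpha\in\OO_K/\Z$ of index at most $M$ with $P(\alpha)>YT_0$ is $O(\MM Y^{-1/2})+o(\MM)$.
\end{proposition}

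\begin{proof}
We divide the values of $P$ into three ranges.

\smallskip
{\it The range $P\le X^{2/3}$.} Let $T\ge4T_0$, and count the normalized forms with $T<P\le2T$. There are $O(MT)$ choices of $(a,b,c)$. For each, \eqref{syz} confines $U$ to two intervals of length $O(a^2XT^{-3/2})$, leaving $O(1+XT^{-3/2})$ choices of $d$. Summing over dyadic $T$ from $YT_0$ to $X^{2/3}$ gives $O(MX^{2/3}+\MM Y^{-1/2})$. Note that $MX^{2/3}\le\MM X^{-1/12}$.

\smallskip
For the other two ranges we use reduction theory. There is a fixed compact set $\Omega$ of real forms of nonzero discriminant such that each class of irreducible integral forms contains a form
\begin{equation}\label{red}
f(x,y)=Hf_0(k^{-1/2}x,\,k^{1/2}y),\qquad f_0\in\Omega,
\end{equation}
where $H,k\ge1$ are powers of $2$ and $H^4\asymp|\Disc(f)|$. Since the leading coefficient of $f$ is nonzero, $k\ll H^{2/3}$. For given $H$ and $k$ there are $O(H^4/k)$ classes. Indeed, the $k$ distinct forms $f(x+jy,y)$ with $0\le j<k$ all lie in one box with $O(H^4)$ integer points.

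Let $v=(p,q)$ be primitive, with $|f(v)|\le M$ and $P=h_f(v)>X^{2/3}$. Put $Q=\max(|p|k^{-1/2},|q|k^{1/2})$. A form in $\Omega$ has no zero in common with its Hessian, so
$$H^2Q^2\asymp\max\bigl(P,\,(H^4f(v)^2)^{1/3}\bigr)\asymp P.$$

\smallskip
{\it The range $X^{2/3}<P\le X$.} Fix $H$, $k$, and a dyadic range $P\asymp T$. Then $Q\asymp T^{1/2}/H\gg X^{1/12}$. So $q\ne0$, and there are $O(Q^2)$ choices of $v$. There are $O(M)$ choices of $f(v)$. Two forms \eqref{red} with the same value at $v$ differ by $(qx-py)$ times an integral quadratic form. With $Z=H/Q$, the coefficients of that quadratic form are $O(Z/k)$, $O(Z)$, and $O(Zk)$. The number of forms is therefore
$$\ll MQ^2\bigl(1+Z^3+kZ+kZ^2\bigr)\ll M\Bigl(\frac{T}{H^2}+\frac{H^4}{T^{1/2}}+H^{2/3}T^{1/2}+H^{8/3}\Bigr)\ll\frac{MT}{H^2}+MX^{2/3}.$$
It is also $O(H^4)$, and $\min(H^4,MT/H^2)\le(MT)^{2/3}\ll MX^{2/3}$. So this range contributes $O(MX^{2/3}\log^3X)=o(\MM)$.

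\smallskip
{\it The range $P>X$.} Let $\delta\le1$ be as in Theorem~\ref{key} for the set $\Omega$, and put $\eta=\delta/40$. The classes with $H^4<X^{1-\eta}$ or $k>X^\eta$ number $O(X^{1-\eta})$. For the others, consider the integral form $f(kx,y)=H'f_0(x,y)$, where $H'=Hk^{3/2}$, and the vector $v'=(p,kq)$. We have $|v'|\gg Q\gg X^{1/4}$, and
$$0<\Pi_{f_0}(v')\ll|f_0(v')|\le k^{3/2}M/H\le X^{2\eta}.$$
We apply Theorem~\ref{key}, with $H'$ and $X^{1/5}$ in place of $H$ and $Y$. For each $H$ and $k$, it bounds the number of such forms by $O(Xk^6X^{-\delta/5})=O(X^{1-2\eta})$. So this range contributes $O(X^{1-\eta})$ in all, which is $o(\MM)$ if $\lambda\ge X^{-\eta}$.

Finally, suppose that $\lambda<X^{-\eta}$. This is the one place where we use $abc$. Put $B=XM^2\le X^{3/2}$. By \eqref{syz}, the pair $(x,y)=(4P,4U)$, which determines the field, satisfies $0<|x^3-y^2|\le432B$ and $x>B^{2/3}$. Hall's bound gives $x\ll B^{2+\eps}$. By Theorem~\ref{ck}, the number of such pairs is $\ll_\eps B^{2/3+\eps}=\MM\lambda^{2/3}B^\eps$, which is $o(\MM)$ for small $\eps$.
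\end{proof}

\subsection{Proof of Theorem~\ref{count}}
Fix $Y\ge4$ and put $T_1=YT_0$. Let $\mathcal S$ be the set of normalized forms with $0<\pm\Disc(f)\le X$ and $P\le T_1$. We count the forms in $\mathcal S$ that give rings of integers. The terms $o(\MM)$ below may depend on the fixed parameters.

Let $A_\pm$ be the area of the region $0<\pm(x^3-y^2)\le1$. Then $A_+=\frac25B(\frac12,\frac16)$ and $A_-=\sqrt3A_+$; see \cite[\S4]{CK}. For fixed $(a,b)$, the map $(c,d)\mapsto(4P,4U)$ multiplies areas by $16\cdot81a^3$. So $\mathcal S$ is cut out of the $(c,d)$-plane by a semialgebraic region of area
\begin{equation}\label{area}
\frac1{3a}\Bigl(432^{-1/6}A_\pm\,a^{-1/3}X^{5/6}+O(XT_1^{-1/2})\Bigr).
\end{equation}
Its projections to the axes have lengths $O(T_1/a)$ and $O(T_1^{3/2}/a^2)$. By Davenport's lemma, these lengths bound the error in counting its lattice points in any residue class to a fixed modulus. Summed over $(a,b)$, the errors are $O(MT_1+T_1^{3/2}\log2M)=o(\MM)$, while the error terms in \eqref{area} sum to $O(\MM Y^{-1/2})$. In particular, $\#\mathcal S\ll\MM$.

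We first discard two negligible sets. For $f\in\mathcal S$ we have $P\ll T_1$ and $U\ll T_1^{3/2}$. So the roots of $t^3+bt^2+act+a^2d$ lie within $O(T_1^{1/2})$ of $-b/3$. If $f$ is reducible, then one of these roots is an integer, and together with $(a,b,c)$ it determines $d$. The reducible forms thus number $O(MT_1^{3/2})=O(Y^{3/2}\lambda^{4/3}\MM)=o(\MM)$.

Next, suppose that an order has two independent elements of $R/\Z$ that give forms in $\mathcal S$. Both have length $O(T_1^{1/2})$, so $|\Disc(R)|\le C_3T_1^2$ for an absolute constant $C_3$. Now $T_1^2=Y^2\lambda^{4/3}X=o(X)$. Hence, by the count above with $C_3T_1^2$ in place of $X$, only $o(\MM)$ forms in $\mathcal S$ have discriminant this small, and we discard them. Each remaining order gives exactly two forms in $\mathcal S$. They come from elements $\pm\alpha$, and they are distinct because a cubic field has no automorphism of order $2$.

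It remains to sieve for maximality. The ring $R(f)$ is nonmaximal at $p$ exactly when $p\mid f$, or some primitive $w\in\Z^2$ is a multiple root of $f$ modulo $p$ and has $p^2\mid f(w)$. Fix $(a,b)$. There are three cases.
\begin{itemize}
\item If $p\nmid\gcd(a,b)$, then a multiple root has the form $(t,1)$ and is unique. Each of the $p$ values of $t$ fixes $c$ modulo $p$ and then $d$ modulo $p^2$. So the nonmaximal $(c,d)$ have density $p^{-2}$.
\item If $p\mid\gcd(a,b)$ and $p^2\nmid a$, then $f$ is nonmaximal exactly when $p\mid\gcd(c,d)$. The density is again $p^{-2}$.
\item If $p^2\mid a$ and $p\mid b$, then $f$ is always nonmaximal.
\end{itemize}
Averaging over $b$ modulo $3a$, we find that the number of forms in $\mathcal S$ that are maximal at all primes up to a fixed bound $y\ge3$ is
$$432^{-1/6}A_\pm X^{5/6}\prod_{p\le y}\Bigl(1-\frac1{p^2}\Bigr)\sum_{a\le M}a^{-1/3}\!\!\prod_{p\le y,\ p^2\mid a}\!\Bigl(1-\frac1p\Bigr)+O(\MM Y^{-1/2})+o(\MM).$$
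Dropping the conditions $p\le y$ changes this expression by $O(\MM/y)$.

Now let $y<p\le X^{1/5}$. By \eqref{area} and the bounds on the projections, the forms in $\mathcal S$ with $p\mid\gcd(a,b)$ number $O(\MM/p^2)$. For each other triple $(a,b,c)$, nonmaximality at $p$ confines $d$ to at most two classes modulo $p^2$, while $d$ runs over at most two intervals. These primes therefore remove
$$\ll\sum_{y<p\le X^{1/5}}\Bigl(\frac{\MM}{p^2}+MT_1\Bigr)\ll\frac{\MM}{y}+o(\MM)$$
forms. For $p>X^{1/5}$, we use the fact that $O(X/p^2)$ cubic orders with $|\Disc|\le X$ are nonmaximal at $p$ (see \cite{DH,BST}). Each gives at most two of the remaining forms, so these primes remove $O(X^{4/5})=o(\MM)$ forms.

We divide by $2$ and add the fields counted in Proposition~\ref{tail}. Since $c_\pm=432^{-1/6}A_\pm/(2\zeta(2))$, the result is
$$N^\pm(X,M)=c_\pm X^{5/6}\sum_{a\le M}a^{-1/3}\prod_{p^2\mid a}\Bigl(1-\frac1p\Bigr)+O\bigl(\MM(Y^{-1/2}+y^{-1})\bigr)+o(\MM).$$
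As $Y$ and $y$ may be arbitrarily large, Theorem~\ref{count} follows. \qed

\end{document}
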